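\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[authoryear,round]{natbib}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\DeclareMathOperator{\PoA}{\mathsf{PoA}}
\DeclareMathOperator{\SC}{\mathsf{SC}}
\newcommand{\edges}{\mathcal{E}}
\newcommand{\act}{\widehat{\mathcal{E}}}
\newcommand{\routes}{\mathcal{P}}
\newcommand{\flows}{\mathcal{F}}
\newcommand{\ff}{\boldsymbol{f}}
\newcommand{\qq}{\boldsymbol{q}}

\begin{document}

\title{The Price of Anarchy between Breakpoints: A Proof by Concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

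\begin{abstract}
In a nonatomic routing game with affine costs, the set of shortest paths at equilibrium changes at finitely many demand levels, called breakpoints. Cominetti, Dose, and Scarsini proved that between consecutive breakpoints the price of anarchy is continuously differentiable and is either monotone or first decreasing and then increasing. We give a short, self-contained proof of this theorem. The optimal cost per unit of demand is a minimum of affine functions of the demand, so it is concave. Between breakpoints the price of anarchy is therefore an affine function divided by a concave one, and its shape follows at once. We also deduce that the maximum is attained at a breakpoint, and we show by an example that the interior minimum need not be attained at a single point.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a nonatomic routing game a continuum of drivers travels through a network whose edges slow down as their load grows. At a Wardrop equilibrium no driver can find a faster path. The price of anarchy (PoA) compares the total delay at equilibrium with the least total delay that a planner could achieve.

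On a fixed network the PoA is a function of the traffic demand, and its graph typically consists of smooth valleys separated by sharp peaks. For affine costs this picture was explained by \citet{CDS}. Their main result, Theorem~4.4 in the numbering of the arXiv version, concerns an interval between two consecutive demands at which the network of shortest paths changes. On such an interval the PoA is $C^1$, and it decreases, or increases, or does the first and then the second. Peaks can thus occur only at the ends of these intervals. The purpose of this paper is to give a simpler proof of that theorem.

\subsection{Our contribution}

Suppose that the planner fixes the \emph{fraction} of the traffic to be sent along each path. With affine costs, the average delay is then an affine function of the demand $\mu$. The optimal average delay $\omega(\mu)$ is the minimum of these functions, so it is concave on the whole half-line. Between breakpoints the equilibrium delay $\lambda(\mu)$ is affine. Thus
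\[
\PoA=\frac{\lambda}{\omega}=\frac{\text{affine}}{\text{concave}},
\]
and a one-line computation shows that the numerator $\lambda'\omega-\lambda\omega'$ of the derivative is nondecreasing. Differentiability comes from the same observation: $\omega$ is concave while $\mu\,\omega(\mu)$ is convex, so neither can have a kink.

For comparison, the proof in \citet{CDS} consists of the following steps.
\begin{enumerate}
\item Interpolation of equilibria shows that $\lambda$ is affine between breakpoints (first part of their Proposition~4.2).
\item Convex duality shows that the minimum social cost is $C^1$ (Propositions~3.1 and~3.3).
\item A scaling law between equilibria and optima shows that this cost is piecewise quadratic, with its own set of breakpoints (Lemma~4.1 and Proposition~4.3).
\item Matrix identities determine the signs of the coefficients of the two social costs (Propositions~4.2 and~4.3).
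\item A quotient of quadratics is analyzed on each piece, and the pieces are joined across the breakpoints of the optimum (Theorem~4.4).
\end{enumerate}
We keep step (1), which we prove in full, and replace steps (2)--(5) by the argument above. We never need to know which paths the optimum uses or where they change. Constant costs and nonunique flows are allowed, and the only facts used about equilibria are their existence and the uniqueness of their edge costs.

\subsection{Related work}

The equilibrium concept goes back to \citet{War}, and its formulation as a convex program to \citet{BMW}. The PoA was introduced by \citet{KP}. For affine costs, \citet{RT} proved the bound $4/3$ and the scaling law of step (3). The dependence of the PoA on the demand was explored numerically by \citet{YGJ} and related to changes in the set of routes by \citet{OCW}. The piecewise affine evolution of equilibria is studied in detail by \citet{KW} and \citet{VC}.

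Several papers build on \citet{CDS}. \citet{CDSphase} compare the one-sided derivatives of the PoA at a breakpoint in games with several commodities. \citet{WSW} let the whole demand vector vary. For affine costs they describe the PoA as a quotient of quadratics on cells where both the equilibrium and the optimum are affine, and their Proposition~6 places the maximum over a cell on its boundary. That statement concerns the location of the maximum rather than the shape of the function, and we have not examined its proof. \citet{DAm} shows that the shape theorem fails for quartic costs of common degree.

The tools used below are standard. Flows are normalized by the demand in the light and heavy traffic analysis of \citet{CCMS}. Proving that a value function is differentiable by controlling it from both sides is a familiar device; see \citet{BS}. The unimodality of an affine function divided by a concave one, both positive, is a basic fact of fractional programming \citep[see, e.g.,][]{ADSZ}. Our contribution is to notice that the concavity of the optimal average cost reduces the theorem to this fact. We know of no earlier proof along these lines.

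\subsection{Organization of the paper}

Section~\ref{se:model} describes the model. Section~\ref{se:optimum} deals with the optimum. Section~\ref{se:main} deals with the equilibrium and proves the theorem. Section~\ref{se:example} shows that its conclusion is sharp.

\section{The nonatomic routing model}
\label{se:model}

We follow the notation of \citet{CDS}. A finite directed multigraph with edge set $\edges$ has an origin $O$ and a destination $D\neq O$, and $\routes\neq\emptyset$ is the set of simple paths from $O$ to $D$. For a demand $\mu>0$, the feasible flows form the simplex
\[
\flows_\mu=\Bigl\{\ff\in\mathbb{R}_+^{\routes}:\ \sum_{p\in\routes}f_p=\mu\Bigr\}.
\]
A flow $\ff$ puts the load $x_e(\ff)=\sum_{p\ni e}f_p$ on edge $e$. The edge costs are
\[
c_e(x)=a_ex+b_e,\qquad a_e,b_e\ge0,
\]
and path $p$ costs $c_p(\ff)=\sum_{e\in p}c_e(x_e(\ff))$, which is affine in $\ff$. We assume that no path has identically zero cost, since otherwise the PoA is $0/0$ at every demand.

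\subsection{Wardrop equilibrium}

A flow $\ff\in\flows_\mu$ is an \emph{equilibrium} if it uses only cheapest paths:
\begin{equation}\label{eq:wardrop}
f_p\,\bigl(c_p(\ff)-c_{p'}(\ff)\bigr)\le0\qquad\text{for all }p,p'\in\routes.
\end{equation}
Set
\[
L(\ff)=\sum_{e\in\edges}b_e\,x_e(\ff),\qquad Q(\ff)=\sum_{e\in\edges}a_e\,x_e(\ff)^2.
\]
The convex function $L+\frac12Q$ has partial derivatives $c_p$, so the equilibria are its minimizers over $\flows_\mu$ \citep{BMW}. In particular they exist. By strict convexity of the square, all equilibria have the same load on each edge with $a_e>0$. Hence the equilibrium edge costs $\tau_e(\mu)$ depend only on $\mu$. So do the \emph{equilibrium cost} $\lambda(\mu)=\min_{p}\sum_{e\in p}\tau_e(\mu)$ and the set $\routes(\mu)$ of \emph{shortest paths}, those that attain this minimum.

\begin{definition}
The \emph{active network} $\act(\mu)$ is the set of edges that belong to some path in $\routes(\mu)$. A demand $\mu>0$ is a \emph{breakpoint} if, for some $\varepsilon>0$, the map $\act$ is constant on $[\mu-\varepsilon,\mu)$ and on $(\mu,\mu+\varepsilon]$, with two different values.
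\end{definition}

\subsection{Social optimum and price of anarchy}

The \emph{social cost} of a flow is
\[
\SC(\ff)=\sum_{p\in\routes}f_p\,c_p(\ff)=L(\ff)+Q(\ff).
\]
It is convex, it is positive on $\flows_\mu$, and it equals $\mu\lambda(\mu)$ at an equilibrium. The \emph{minimum social cost} and the \emph{optimal average cost} are
\[
\widetilde V(\mu)=\min_{\ff\in\flows_\mu}\SC(\ff),\qquad \omega(\mu)=\frac{\widetilde V(\mu)}{\mu}.
\]
Thus $\lambda\ge\omega>0$, and the \emph{price of anarchy} is
\[
\PoA(\mu)=\frac{\mu\lambda(\mu)}{\widetilde V(\mu)}=\frac{\lambda(\mu)}{\omega(\mu)}.
\]

\section{Concavity and differentiability of the optimal average cost}
\label{se:optimum}

The next proposition is all that the theorem requires of the optimum.

\begin{proposition}\label{pr:omega}
The function $\omega$ is concave and $C^1$ on $(0,\infty)$.
\end{proposition}

\begin{proof}
The flows in $\flows_\mu$ are the vectors $\mu\qq$ with $\qq\in\flows_1$. Since $L$ is linear and $Q$ is a quadratic form,
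\begin{equation}\label{eq:envelope}
\omega(\mu)=\min_{\qq\in\flows_1}\bigl(L(\qq)+\mu\,Q(\qq)\bigr).
\end{equation}
So $\omega$ is a minimum of affine functions, and is concave.

On the other hand $\widetilde V(\mu)=\mu\,\omega(\mu)$ is convex, because $\SC$ is convex and a convex combination of optimal flows is feasible for the same combination of their demands. The one-sided derivatives of both functions therefore exist, are finite, and satisfy
\[
0\le\widetilde V'_+(\mu)-\widetilde V'_-(\mu)=\mu\,\bigl(\omega'_+(\mu)-\omega'_-(\mu)\bigr)\le0 .
\]
Hence $\omega$ is differentiable. Its derivative is monotone and, like every derivative, has no jumps, so it is continuous.
\end{proof}

\section{Behavior between breakpoints}
\label{se:main}

\subsection{Equilibrium cost}

The following statement and its proof by interpolation come from the first part of \citet[Proposition~4.2]{CDS}.

\begin{proposition}\label{pr:lambda}
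There are finitely many breakpoints $\mu_1<\dots<\mu_K$, where $K\ge0$. With $\mu_0=0$ and $\mu_{K+1}=\infty$, the function $\lambda$ is affine on each interval $(\mu_k,\mu_{k+1})$.
\end{proposition}

\begin{proof}
Let $T_v$ be the distance from $O$ to $v$ for the edge lengths $\tau_e(\mu)\ge0$. An active edge $e$ from $v$ to $w$ has $\tau_e(\mu)=T_w-T_v$, so every path of $\routes$ contained in $\act(\mu)$ has length $T_D=\lambda(\mu)$. Thus $\act(\mu)$ determines $\routes(\mu)$.

Suppose that $\act(s)=\act(t)$, so that $\routes(s)=\routes(t)$. Take equilibria $\ff^s$ and $\ff^t$ at these demands, and $\theta\in[0,1]$. The flow $(1-\theta)\ff^s+\theta\ff^t$ uses only paths in $\routes(s)$. Since path costs are affine, under this flow every path in $\routes(s)$ costs $(1-\theta)\lambda(s)+\theta\lambda(t)$, and every other path costs strictly more. It is therefore an equilibrium for the demand $(1-\theta)s+\theta t$. This shows that $\act$ is constant and $\lambda$ is affine between $s$ and $t$.

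Consequently the finitely many level sets of $\act$ are intervals, possibly single points, on each of which $\lambda$ is affine. They partition $(0,\infty)$, and the breakpoints are exactly their endpoints other than $0$ and $\infty$.
\end{proof}

\subsection{Shape of the price of anarchy}

We can now prove Theorem~4.4 of \citet{CDS}. Our statement also covers the two extreme intervals.

\begin{theorem}\label{th:main}
Let $I=(\mu_k,\mu_{k+1})$ with $0\le k\le K$. Then $\PoA$ is $C^1$ on $I$. The sets $I_-$, $I_0$, $I_+$ on which $\PoA'$ is negative, zero, and positive are intervals, possibly empty, and they occur in this order from left to right.

Hence on $I$ the PoA is nonincreasing, or nondecreasing, or it first decreases to a minimum attained in $I$ and then increases. In particular, it has no strict local maximum in $I$.
\end{theorem}

\begin{proof}
By Propositions~\ref{pr:omega} and~\ref{pr:lambda}, on $I$ we have $\lambda(\mu)=\alpha+\beta\mu$, the function $\PoA=\lambda/\omega$ is $C^1$, and
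\[
\PoA'=\frac{N}{\omega^2},\qquad\text{where } N=\beta\,\omega-\lambda\,\omega'.
\]
It suffices to show that the continuous function $N$ is nondecreasing. For $s<t$ in $I$, let $m=(\omega(t)-\omega(s))/(t-s)$. Concavity gives $\omega'(s)\ge m\ge\omega'(t)$. Since $\beta\,(\omega(t)-\omega(s))=m\,(\lambda(t)-\lambda(s))$ and $\lambda>0$, we obtain
\[
N(t)-N(s)=\lambda(s)\bigl(\omega'(s)-m\bigr)+\lambda(t)\bigl(m-\omega'(t)\bigr)\ge0.\qedhere
\]
\end{proof}

\begin{remark}
A local maximizer in the weak sense lies in $I_0$, where the PoA takes its least value on $I$, so the PoA is constant around it. Such flat stretches do occur, both in \citet[Example~5.3]{CDS} and in Example~\ref{ex:flat} below. In the original statement, monotonicity must therefore be read in the weak sense and local maxima in the strict sense, as we have done.
\end{remark}

The theorem is now proved. To recover its consequence for the global maximum \citep[Corollary~4.5]{CDS}, we check what happens at the ends of the intervals.

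\begin{corollary}
If $K\ge1$, then the PoA has a maximum over $(0,\infty)$, attained at a breakpoint. If $K=0$, then the PoA is constant.
\end{corollary}

\begin{proof}
Along a sequence of demands converging to $\mu>0$, equilibria are bounded, and by \eqref{eq:wardrop} each of their limit points is an equilibrium at $\mu$. Hence $\lambda$ and $\PoA$ are continuous. By Theorem~\ref{th:main}, the maximum between two consecutive breakpoints is attained at one of them. Both claims follow once we show that the PoA is nondecreasing on $(0,\mu_1)$ and nonincreasing on $(\mu_K,\infty)$.

Let $\mu\qq$ be an equilibrium and $\mu\widetilde\qq$ an optimal flow. Put $\Delta L=L(\qq)-L(\widetilde\qq)$ and $\Delta Q=Q(\qq)-Q(\widetilde\qq)$. Then $\lambda-\omega=\Delta L+\mu\,\Delta Q$, while $\Delta L+\frac\mu2\Delta Q\le0$ because equilibria minimize $L+\frac12Q$. As $L$ and $Q$ are bounded on $\flows_1$, there is a constant $C$ such that
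\begin{equation}\label{eq:gap}
0\le\lambda(\mu)-\omega(\mu)\le\min\bigl\{\tfrac\mu2\Delta Q,\,-\Delta L\bigr\}\le C\min\{\mu,1\}.
\end{equation}

On the first interval, write $\lambda=\alpha+\beta\mu$; positivity forces $\alpha\ge0$. If $\alpha=0$, the PoA is nondecreasing, because $\omega(\mu)/\mu$ is nonincreasing by \eqref{eq:envelope}. If $\alpha>0$, then \eqref{eq:gap} gives $\PoA\to1$ as $\mu\to0$, and $I_-$ is empty because $\PoA\ge1$.

On the last interval, the slope $\beta$ of $\lambda$ is likewise nonnegative. If $\beta=0$, the PoA is nonincreasing, because $\omega$ is nondecreasing by \eqref{eq:envelope}. If $\beta>0$, then \eqref{eq:gap} gives $\PoA\to1$ as $\mu\to\infty$, and $I_+$ is empty because $\PoA\ge1$.
\end{proof}

\begin{remark}
The graph structure was used only to recover $\routes(\mu)$ from $\act(\mu)$. If breakpoints are defined directly through the sets of shortest paths, the proof of Theorem~\ref{th:main} applies to several commodities with arbitrary sets of allowed paths and proportional demands $\mu r_h$, where $r_h>0$ and $\sum_hr_h=1$. Indeed, we still have $\flows_\mu=\mu\flows_1$, and it suffices to let $\lambda$ be the average of the commodities' equilibrium costs with weights $r_h$.
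\end{remark}

\section{A counterexample to strict unimodality}
\label{se:example}

The discussion around Theorem~4.4 in \citet{CDS} describes the interior minimum as unique, although the theorem does not assert this. The following example, which plays no role in the proofs above, shows that $I_-$, $I_0$, and $I_+$ can all have positive length. It also shows that $C^1$ cannot be improved to $C^2$. Its second block is one of the Braess graphs of \citet{Rou}. Adjusting the PoA by a component placed in series is a device also used by \citet{DAm}.

\begin{example}\label{ex:flat}
We join three blocks in series, so that both $\lambda$ and $\omega$ are sums over the blocks. In each block, $o$ is the entrance and $d$ is the exit. We take $1<\mu<2$ and write $z_+=\max\{z,0\}$. By convexity of $\SC$, a flow is optimal if and only if it uses only paths that are shortest for the marginal costs $2a_ex_e+b_e$.

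\smallskip
\emph{Block 1} is a Wheatstone network:
\[
\begin{array}{c|c|c|c}
\text{edges}& ov_1,\ v_2d & ov_2,\ v_1d & v_1v_2\\ \hline
\text{cost}& 4x & 4 & 0
\end{array}
\]
Its breakpoints are $1$ and $2$. The equilibrium sends $2-\mu$ along $ov_1v_2d$ and $\mu-1$ along each of the other two paths. The optimum sends $\mu/2$ along each of these two. Thus $\lambda_1=8$ and $\omega_1=4+2\mu$.

\smallskip
\emph{Block 2} has nine edges:
\[
\begin{array}{c|c|c|c|c}
\text{edges}& ou_1,\ w_2d & ou_2,\ w_1d & u_1d,\ u_2w_1,\ ow_2 & u_1w_1,\ u_2w_2\\ \hline
\text{cost}& 6x & 3x & 3 & 0
\end{array}
\]
Send $g$ along each of the two paths $ou_iw_id$ and $h$ along each of the other three, with $2g+3h=\mu$. The four edges with nonconstant cost then carry the load $z=g+h$. The two kinds of paths have costs $9z$ and $6z+3$, and marginal costs $18z$ and $12z+3$. At equilibrium $h=0$, and only the first kind is shortest. The optimum has $(g,h)=(\frac32-\mu,\mu-1)$ for $\mu\le\frac32$, and $(g,h)=(0,\frac\mu3)$ for $\mu\ge\frac32$. Thus $\lambda_2=\frac92\mu$ and $\omega_2=3+2\mu-\frac2\mu(\frac32-\mu)_+^2$.

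\smallskip
\emph{Block 3} consists of two parallel edges with costs $x+3$ and $\frac{13}2$. At equilibrium only the first is active, and the optimum puts $\min\{\mu,\frac74\}$ on it. Thus $\lambda_3=3+\mu$ and $\omega_3=3+\mu-\frac1\mu(\mu-\frac74)_+^2$.

\smallskip
In the whole network, $1$ and $2$ are consecutive breakpoints, and between them
\[
\PoA(\mu)=\frac{\frac{11}{10}\,(10+5\mu)}{10+5\mu-\frac2\mu\bigl(\frac32-\mu\bigr)_+^2-\frac1\mu\bigl(\mu-\frac74\bigr)_+^2}.
\]
This equals $\frac{11}{10}$ on $[\frac32,\frac74]$ and is larger on the rest of $(1,2)$. Hence $I_-=(1,\frac32)$, $I_0=[\frac32,\frac74]$, and $I_+=(\frac74,2)$. The second derivative jumps at $\frac32$ and at $\frac74$.
\end{example}

\section{List of symbols}

\noindent
\begin{tabular}{p{.14\textwidth}p{.78\textwidth}}
$a_e,\ b_e$ & slope and intercept of the cost of edge $e$\\
$\act(\mu)$ & active network\\
$\flows_\mu$ & feasible flows at demand $\mu$\\
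$I_-,\ I_0,\ I_+$ & parts of $I$ on which $\PoA'$ is negative, zero, and positive\\
$L,\ Q$ & linear and quadratic parts of the social cost $\SC$\\
$N$ & numerator of $\PoA'$\\
$\routes(\mu)$ & shortest paths at equilibrium\\
$\widetilde V(\mu)$ & minimum social cost\\
$\lambda(\mu)$ & equilibrium cost\\
$\mu_1,\dots,\mu_K$ & breakpoints\\
$\tau_e(\mu)$ & cost of edge $e$ at equilibrium\\
$\omega(\mu)$ & optimal average cost
\end{tabular}

\begin{thebibliography}{99}

\bibitem[Avriel et~al.(1988)]{ADSZ}
Avriel, M., Diewert, W.~E., Schaible, S., and Zang, I. (1988).
\emph{Generalized Concavity}. Plenum Press, New York.

\bibitem[Beckmann et~al.(1956)]{BMW}
Beckmann, M.~J., McGuire, C.~B., and Winsten, C.~B. (1956).
\emph{Studies in the Economics of Transportation}. Yale University Press, New Haven, CT.

\bibitem[Benveniste and Scheinkman(1979)]{BS}
Benveniste, L.~M. and Scheinkman, J.~A. (1979).
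On the differentiability of the value function in dynamic models of economics.
\emph{Econometrica}, 47(3):727--732.

\bibitem[Colini-Baldeschi et~al.(2020)]{CCMS}
Colini-Baldeschi, R., Cominetti, R., Mertikopoulos, P., and Scarsini, M. (2020).
When is selfish routing bad? The price of anarchy in light and heavy traffic.
\emph{Oper. Res.}, 68(2):411--434.

\bibitem[Cominetti et~al.(2023)]{CDSphase}
Cominetti, R., Dose, V., and Scarsini, M. (2023).
Phase transitions of the price-of-anarchy function in multi-commodity routing games.
arXiv:2305.03459.

\bibitem[Cominetti et~al.(2024)]{CDS}
Cominetti, R., Dose, V., and Scarsini, M. (2024).
The price of anarchy in routing games as a function of the demand.
\emph{Math. Program.}, 203:531--558. First posted in 2019 as arXiv:1907.10101.

\bibitem[D'Ambrosio(2026)]{DAm}
D'Ambrosio, I. (2026).
An exact counterexample to affine-like price-of-anarchy shape in quartic BPR routing.
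arXiv:2609.26179.

\bibitem[Klimm and Warode(2019)]{KW}
Klimm, M. and Warode, P. (2019).
Computing all Wardrop equilibria parametrized by the flow demand.
In \emph{Proceedings of the Thirtieth Annual ACM-SIAM Symposium on Discrete Algorithms}, pages 917--934.

\bibitem[Koutsoupias and Papadimitriou(1999)]{KP}
Koutsoupias, E. and Papadimitriou, C. (1999).
Worst-case equilibria.
In \emph{STACS 99}, volume 1563 of \emph{Lecture Notes in Comput. Sci.}, pages 404--413. Springer, Berlin.

\bibitem[O'Hare et~al.(2016)]{OCW}
O'Hare, S.~J., Connors, R.~D., and Watling, D.~P. (2016).
Mechanisms that govern how the price of anarchy varies with travel demand.
\emph{Transportation Res. Part B}, 84:55--80.

\bibitem[Roughgarden(2006)]{Rou}
Roughgarden, T. (2006).
On the severity of Braess's paradox: designing networks for selfish users is hard.
\emph{J. Comput. System Sci.}, 72(5):922--953.

\bibitem[Roughgarden and Tardos(2002)]{RT}
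Roughgarden, T. and Tardos, \'E. (2002).
How bad is selfish routing?
\emph{J. ACM}, 49(2):236--259.

\bibitem[Verbree and Cherukuri(2023)]{VC}
Verbree, J. and Cherukuri, A. (2023).
Wardrop equilibrium and Braess's paradox for varying demand.
arXiv:2310.04256.

\bibitem[Wang et~al.(2026)]{WSW}
Wang, J., Shao, H., and Wu, T. (2026).
Regularity of the price of anarchy in routing games over the multivariate demand space.
arXiv:2610.16185.

\bibitem[Wardrop(1952)]{War}
Wardrop, J.~G. (1952).
Some theoretical aspects of road traffic research.
\emph{Proceedings of the Institution of Civil Engineers, Part II}, 1:325--378.

\bibitem[Youn et~al.(2008)]{YGJ}
Youn, H., Gastner, M.~T., and Jeong, H. (2008).
Price of anarchy in transportation networks: efficiency and optimality control.
\emph{Phys. Rev. Lett.}, 101(12):128701.

\end{thebibliography}

\end{document}
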